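\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\En}{\mathscr E}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}

\title{A short proof of bi-parameter local linearization\\
for the stochastic wave equation with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

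\begin{document}
\maketitle

\begin{abstract}
Li and Wang recently proved that mixed characteristic increments of the
one-dimensional stochastic wave equation with spatially rough noise linearize
locally, uniformly in the aspect ratio. We derive their theorem from one
scaling estimate for stochastic integrals over thin regions. On light cones
and their differences, this estimate gives a Gronwall inequality that yields
all the required moment bounds. On a characteristic parallelogram, it gives
the theorem. The proof needs no Fourier analysis, no interpolation, and no
previously known moment estimate for the solution.
\end{abstract}

\noindent\textbf{Keywords.} Stochastic wave equation; rough noise; local
linearization; Gronwall inequality.

\noindent\textbf{MSC 2020.} 60H15; 60G17; 60G22.

\section{Introduction and main result}\label{sec:intro}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:SWE}
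\begin{cases}
\partial_t^2u=\partial_x^2u+F(u)\dot W,& t>0,\ x\in\R,\\
u(0,\cdot)=u_0,\qquad \partial_tu(0,\cdot)=v_0,
\end{cases}
\end{equation}
in which $\dot W$ is the mixed derivative of a centered Gaussian field
satisfying
$$
\E[W(t,x)W(s,y)]
=\frac{t\wedge s}{2}\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big),
\qquad \frac14<H<\frac12 .
$$
Well-posedness is due to Balan et al.~\cite{BJQ15} for affine $F$, and to Liu
et al.~\cite{LHW} for nonlinear $F$ vanishing at the origin.

A small increment of the solution to a stochastic heat equation is close to a
Gaussian increment multiplied by the local value of the coefficient; see
Foondun et al.~\cite{FKM}. Huang and Khoshnevisan~\cite{HK} showed that this
fails for the wave equation. Huang, Oh and Okamoto~\cite{HOO} recovered the
approximation for $H=1/2$ by taking mixed increments in the null coordinates
used by Walsh~\cite{Walsh}. Liu and Wang~\cite{LiuWang} then treated $H>1/2$,
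and Klein--Gordon analogues appear in~\cite{YLiWang,RangWang}. The rough case
$1/4<H<1/2$ was settled by Li and Wang~\cite{LiWang}. Our purpose is to
simplify the proof of their theorem.

To state it, put
$$
I_0(t,x)=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}v_0(y)\dd y .
$$
The hypotheses are those of \cite[Condition~1.1]{LiWang}.

\begin{condition}\label{cond:main}
The coefficient and the data satisfy the following.
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item $F$ vanishes at $0$ and has a bounded, globally Lipschitz derivative.
\item For each $T>0$ there is a finite $K_0(T)$ such that, on $[0,T]\times\R$,
\begin{equation}\label{eq:data}
|I_0(t,x)|\le K_0(T),\qquad
|I_0(t,x)-I_0(s,y)|\le K_0(T)\big(|t-s|^H+|x-y|^H\big).
\end{equation}
In addition, for some $p_0>2/(4H-1)$ and all $T>0$, the function $I_0$ lies in
the space $\mathcal Z^{p_0}(T)$ of~\cite{LHW}, that is,
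$$
\sup_{t\le T}\Big(\norm{I_0(t,\cdot)}_{L^{p_0}(\R)}^2
+\int_\R\norm{I_0(t,\cdot+h)-I_0(t,\cdot)}_{L^{p_0}(\R)}^2|h|^{2H-2}\dd h\Big)
<\infty .
$$
\end{enumerate}
\end{condition}

Let $u$ be the mild solution of~\eqref{eq:SWE}, and let $U$ be the solution
for the same noise when $F\equiv1$ and $u_0=v_0=0$. The point with null
coordinates $z=(\tau,\lambda)$ is
$$
P_z=(t_z,x_z)=\Big(\frac{\tau+\lambda}{\sqrt2},\frac{\lambda-\tau}{\sqrt2}\Big),
$$
and we write $v(z)=u(P_z)$ and $V(z)=U(P_z)$. Given $h_1,h_2>0$, put
$m=h_1\wedge h_2$, $M=h_1\vee h_2$, and
\begin{align*}
D_{h_1,h_2}f(z)&=f(\tau+h_1,\lambda+h_2)-f(\tau+h_1,\lambda)
-f(\tau,\lambda+h_2)+f(\tau,\lambda),\\
\Psi_H(h_1,h_2)&=2^{H-5/2}\Big[(M-m)m^{2H}+\frac{2m^{2H+1}}{2H+1}\Big].
\end{align*}
We call the increment admissible when $0\le t_z\le T-(h_1+h_2)/\sqrt2$. The
norm of $L^p(\Omega)$ is denoted by $\norm{\cdot}_p$.

\begin{theorem}[Bi-parameter local linearization]\label{thm:main}
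Let Condition~\ref{cond:main} hold, and let $T>0$ and $2\le p<\infty$. Then
all admissible increments satisfy
\begin{equation}\label{eq:main}
\norm{D_{h_1,h_2}v(z)-F(v(z))D_{h_1,h_2}V(z)}_p
\le CM^H\Psi_H(h_1,h_2)^{1/2},
\end{equation}
where $C$ depends only on $T$, $p$, $H$, $K_0(T)$ and the Lipschitz constant
$L$ of $F$.
\end{theorem}

This is \cite[Theorem~1.2]{LiWang}, with the dependence of the constant made
more precise. The main work is to bound the moments of $u$ and of its
increments, uniformly in space and at the endpoint H\"older exponent $H$. In
\cite{LiWang} this takes three stages:
\begin{enumerate}[label=(\roman*)]
\item interpolation places $I_0$ in every $\mathcal Z^q(T)$ with $q\ge p_0$,
the equation is solved for each $q$, and the solutions are identified;
\item uniform bounds for $u$ and for a fractional seminorm of $u$ are imported
from \cite[Proposition~3.3]{LHW}, which rests on a four-term factorization of
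the wave kernel;
\item spatial and temporal increments are estimated separately, using Fourier
bounds for the kernel.
\end{enumerate}
A localized energy estimate is then introduced to handle the remainder
in~\eqref{eq:main}.

We observe that this last estimate makes all three stages unnecessary. Cones
and differences of cones have sections consisting of at most two intervals, so
the estimate applies to them too. It bounds a H\"older norm of the solution by
the time integral of a weaker H\"older norm, and Gronwall's lemma closes the
argument. From~\cite{LHW} we use only the stochastic integral, with its
Burkholder--Davis--Gundy inequality, and the qualitative well-posedness
theorem that defines $u$. The path regularity in that theorem serves only to
make a stopped norm finite, and does not affect the size of any bound.

Several ingredients come from earlier work. Lemma~\ref{lem:scaling} is a
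rescaled form of \cite[Lemma~2.4]{LiWang}, proved here in full. The
cancellation and freezing in Section~\ref{sec:geometry} follow
\cite{HOO,LiWang}. A recursion for H\"older constants, along Picard iterates
and based on Fourier estimates, was used for affine $F$ by Balan et
al.~\cite{BJQ16}. Differences of cones are split into short intervals in
\cite[Proposition~2.1]{YLiWang}, where $H>1/2$. Stopping followed by
Gronwall's lemma is the usual device for stochastic differential equations.

Section~\ref{sec:estimates} contains the scaling estimate and the moment
bounds, and Section~\ref{sec:geometry} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:continuous} is a complement, not
needed for the theorem, which shows that even the cited path regularity can be
dispensed with.

\section{Rough-noise estimates}\label{sec:estimates}

Fix $T>0$ and $2\le p<\infty$. For $P=(t,x)$ and $Q=(t',x')$, write
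$$
d(P,Q)=|t-t'|+|x-x'|,\qquad
\Delta(P)=\{(s,y):s>0,\ |x-y|<t-s\}.
$$

\subsection{Stochastic integrals and mild solutions}

Let $(\F_t)$ be the augmented filtration of $W$, and put
$$
\En(\varphi)=\int_{\R^2}|\varphi(y+h)-\varphi(y)|^2|h|^{2H-2}\dd y\dd h .
$$
We call a predictable field $f$ with bounded support \emph{integrable} if
$\E\int\En(f(s,\cdot))\dd s<\infty$. Its integral $\int f\dd W$ is the
terminal value of a continuous martingale whose quadratic variation is a
constant multiple of $\int_0^t\En(f(s,\cdot))\dd s$. In particular the
integral is local: if two integrands agree on an event, their integrals agree
almost surely on that event. The Burkholder--Davis--Gundy and Minkowski
inequalities give \cite[Proposition~2.3]{LHW}
\begin{equation}\label{eq:BDG}
\norm{\int f\dd W}_p^2\le C_{p,H}\int_0^\infty\!\int_{\R^2}
\norm{f(s,y+h)-f(s,y)}_p^2\,|h|^{2H-2}\dd y\dd h\dd s .
\end{equation}

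A mild solution is an adapted field $u$ on $[0,\infty)\times\R$ with
continuous paths such that, for each $P$, the field $\1_{\Delta(P)}F(u)$ is
integrable and
\begin{equation}\label{eq:mild}
u(P)=I_0(P)+\frac12\int\1_{\Delta(P)}F(u)\dd W\qquad\text{a.s.}
\end{equation}

\begin{theorem}[{\cite[Theorems~2.5 and~2.6]{LHW}}]\label{thm:LHW}
Under Condition~\ref{cond:main}, there is a unique mild solution. For each
$\gamma<H-1/p_0$, its paths are almost surely $\gamma$-H\"older continuous on
compact sets.
\end{theorem}

The assumption $p_0>2/(4H-1)$ says exactly that $1/2-H<H-1/p_0$.

\subsection{A scaling estimate}

Let $k$ be a deterministic Borel function with bounded support in
$[0,T]\times\R$. We say that $k$ has \emph{width} $\ell>0$ if every section
$k(s,\cdot)$ is a sum of at most two functions $\pm\1_I$, where the intervals
$I$ are disjoint and have length at most $\ell$.

For distinct points $P,Q\in[0,T]\times\R$,
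\begin{equation}\label{eq:widths}
\1_{\Delta(P)}\text{ has width }2T,\qquad
\1_{\Delta(P)}-\1_{\Delta(Q)}\text{ has width }2\big(d(P,Q)\wedge T\big).
\end{equation}
Indeed, the section of $\Delta(t,x)$ at time $s\in(0,t)$ is $(x-t+s,x+t-s)$,
of length at most $2T$. If both cones have a nonempty section at time $s$,
corresponding endpoints differ by at most $d(P,Q)$. If only one does, that
section has length at most $2d(P,Q)$.

\begin{lemma}[Scaling estimate]\label{lem:scaling}
Let $1/2-H<\gamma\le1/2$, let $k$ have width $\ell$, and let $g$ be
predictable. Suppose that $A\in L^2(0,T)$ and that
$$
\norm{g(s,y)}_p\le A(s),\qquad
\norm{g(s,y)-g(s,y')}_p\le A(s)\Big(\frac{|y-y'|}{\ell}\Big)^{\gamma}
$$
whenever $k(s,y)$ and $k(s,y')$ are nonzero. Then $kg$ is integrable and
$$
\norm{\int kg\dd W}_p^2\le C_{p,H,\gamma}\,\ell^{2H}\int_0^TA(s)^2\dd s .
$$
\end{lemma}

\begin{proof}
Fix $s$ and $h$, and put $r=1\wedge(|h|/\ell)$. Let $I$ be one of the
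intervals of $k(s,\cdot)$, and let $\varphi=\1_Ig(s,\cdot)$. Exactly one of
$y$ and $y+h$ lies in $I$ for a set of $y$ of measure at most $2\ell r$. Both
lie in $I$ for a set of measure at most $\ell$, which is empty if $|h|>\ell$.
Hence
$$
\int_\R\norm{\varphi(y+h)-\varphi(y)}_p^2\dd y
\le A(s)^2\ell\,(2r+r^{2\gamma})\le3A(s)^2\ell\,r^{2\gamma}.
$$
For $\varphi=(kg)(s,\cdot)$ the same bound holds with $12$ in place of $3$.
Insert it in~\eqref{eq:BDG} and substitute $h=\ell\eta$:
$$
\int_\R\ell\,r^{2\gamma}|h|^{2H-2}\dd h
=\ell^{2H}\int_\R(1\wedge|\eta|)^{2\gamma}|\eta|^{2H-2}\dd\eta .
$$
The last integral converges at $0$ because $\gamma>1/2-H$, and at infinity
because $H<1/2$. Since $p\ge2$, this also proves integrability.
\end{proof}

\subsection{Moment regularity by Gronwall's lemma}

\begin{proposition}\label{prop:regularity}
There is a constant $C=C(T,p,H,K_0(T),L)$ such that
\begin{equation}\label{eq:regularity}
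\norm{u(P)}_p\le C,\qquad \norm{u(P)-u(Q)}_p\le C\,d(P,Q)^H,
\qquad P,Q\in[0,T]\times\R .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\gamma\in(1/2-H,\,H-1/p_0)$, $R>T$ and $n\ge1$. The constants $C$ below
do not depend on $R$ or $n$.

\medskip
\noindent\textit{Step 1: Stopping.}
For $t\le T$, the trapezoid
$$
K_t=\{(s,y):0\le s\le t,\ |y|\le R-s\}
$$
contains $\Delta(P)$ whenever it contains $P$. Let $Y(t)$ be the pathwise
$C^\gamma(K_t)$ norm of $u$, that is, its supremum norm plus its
$\gamma$-H\"older seminorm. The process $Y$ is adapted and nondecreasing. It
is left-continuous because $u$ is continuous, and almost surely finite by
Theorem~\ref{thm:LHW}. Thus $\chi(t)=\1_{\{Y(t)\le n\}}$ is predictable and
nonincreasing. Put
$$
g=\chi\1_{K_T}F(u),\qquad
w(P)=I_0(P)+\frac12\int\1_{\Delta(P)}\,g\dd W .
$$
On the event $\{\chi(t)=1\}$ we have $g=F(u)$ throughout $K_t$. By locality,
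for each $(t,x)\in K_T$,
\begin{equation}\label{eq:local}
\chi(t)u(t,x)=\chi(t)w(t,x),\qquad g(t,x)=\chi(t)F(w(t,x))\qquad\text{a.s.}
\end{equation}
Let $N(t)$ be the least constant such that
\begin{equation}\label{eq:N}
\norm{g(s,y)}_p\le N(t),\qquad
\norm{g(s,y)-g(s,y')}_p\le N(t)|y-y'|^\gamma
\end{equation}
for all $(s,y),(s,y')\in K_t$. Then $N$ is nondecreasing and
$N(T)\le Ln<\infty$.

\medskip
\noindent\textit{Step 2: The Gronwall inequality.}
Put $B(t)=\big(1+\int_0^tN(s)^2\dd s\big)^{1/2}$. For $P,Q\in K_t$, the
kernels in~\eqref{eq:widths} vanish outside $K_t$ and have width at most $2T$.
Lemma~\ref{lem:scaling} therefore applies to them with
$A=(1+2T)N\1_{[0,t]}$. Together with~\eqref{eq:data}, it gives
\begin{equation}\label{eq:w}
\norm{w(P)}_p\le CB(t),\qquad \norm{w(P)-w(Q)}_p\le CB(t)\,d(P,Q)^H .
\end{equation}
Since $1\wedge d^H\le d^\gamma$, these two bounds imply
$\norm{w(P)-w(Q)}_p\le CB(t)\,d(P,Q)^\gamma$. As $F$ is Lipschitz,
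\eqref{eq:local} now yields $N(t)\le CB(t)$, that is,
$$
N(t)^2\le C+C\int_0^tN(s)^2\dd s,\qquad 0\le t\le T .
$$
Gronwall's lemma gives $N(T)\le C$, and so $B(T)\le C$.

\medskip
\noindent\textit{Step 3: Conclusion.}
By \eqref{eq:local} and~\eqref{eq:w}, the field $\chi(T)u$
satisfies~\eqref{eq:regularity} on $K_T$. As $n\to\infty$ we have
$\chi(T)\uparrow1$ almost surely, and $R$ is arbitrary. This
proves~\eqref{eq:regularity} with a constant that may depend on $\gamma$. That
dependence is removed by repeating Step~2 with $\chi\equiv1$ and $\gamma=H$,
for which $N(T)$ is now known to be finite.
\end{proof}

\section{Characteristic geometry and local linearization}\label{sec:geometry}

\subsection{The kernel of a mixed increment}

Consider an admissible increment $(h_1,h_2)$ at $z=(\tau,\lambda)$. Denote the
null coordinates of $(s,y)$ by $\alpha=(s-y)/\sqrt2$ and $\beta=(s+y)/\sqrt2$.
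For $s>0$,
$$
\1_{\Delta(P_z)}(s,y)=\1_{\{\alpha<\tau\}}\1_{\{\beta<\lambda\}} .
$$
The mixed increment of this product in $z$ is, almost everywhere,
$$
k(s,y)=\1_{\{\tau<\alpha<\tau+h_1\}}\1_{\{\lambda<\beta<\lambda+h_2\}} .
$$
The mixed increment of $I_0(P_z)$ is zero, because $I_0(P_z)$ has the form
$\phi(\tau)+\psi(\lambda)$. Hence \eqref{eq:mild} gives
\begin{equation}\label{eq:cancellation}
D_{h_1,h_2}v(z)=\frac12\int kF(u)\dd W,\qquad
D_{h_1,h_2}V(z)=\frac12\int k\dd W .
\end{equation}
For fixed $s$, the two factors of $k$ are indicators of intervals of lengths
$\sqrt2h_1$ and $\sqrt2h_2$. Thus $k$ has width $\ell=\sqrt2m$. Moreover,
wherever $k(s,y)\ne0$,
\begin{equation}\label{eq:support}
0<s-t_z\le d\big((s,y),P_z\big)
=\sqrt2\max\{\alpha-\tau,\beta-\lambda\}\le\sqrt2M .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The variable $F(u(P_z))$ is $\F_{t_z}$-measurable and lies in $L^p(\Omega)$,
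and $k$ vanishes for $s\le t_z$. We may therefore move this variable inside
the second integral in~\eqref{eq:cancellation}, obtaining
$$
D_{h_1,h_2}v(z)-F(v(z))D_{h_1,h_2}V(z)=\frac12\int kg\dd W,
$$
where $g(s,y)=\1_{\{s>t_z\}}\big[F(u(s,y))-F(u(P_z))\big]$ is predictable. At
points where $k\ne0$, Proposition~\ref{prop:regularity}, \eqref{eq:support}
and $\ell\le\sqrt2M$ give
$$
\norm{g(s,y)}_p\le CM^H,\qquad
\norm{g(s,y)-g(s,y')}_p\le C|y-y'|^H
\le CM^H\Big(\frac{|y-y'|}{\ell}\Big)^H .
$$
Since $H>1/2-H$, we can use Lemma~\ref{lem:scaling} with $\gamma=H$ and
$A=CM^H\1_{[t_z,\,t_z+\sqrt2M]}$. It yields
$$
\norm{\int kg\dd W}_p^2\le CM^{2H}\cdot m^{2H}M .
$$
Finally, $2/(2H+1)\ge1$ implies $\Psi_H(h_1,h_2)\ge2^{H-5/2}m^{2H}M$, and
\eqref{eq:main} follows.
\end{proof}

\section{A complement: arbitrary mild solutions}\label{sec:continuous}

The proof of Theorem~\ref{thm:main} is complete. It used the H\"older
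continuity of the paths only to ensure that $N(T)<\infty$. Averaging over
small spatial shifts achieves the same from the definition of a solution
alone.

\begin{proposition}\label{prop:continuous}
Let $F$ be Lipschitz, let $I_0$ satisfy~\eqref{eq:data}, and let $u$ be any
mild solution. Then \eqref{eq:regularity} and~\eqref{eq:main} hold, with
constants that depend also on $|F(0)|$.
\end{proposition}

\begin{proof}
By Section~\ref{sec:geometry}, it is enough to prove~\eqref{eq:regularity}.
Take $R>T+1$. The field $f=\1_{K_T}F(u)$ is integrable, since $K_T$ equals
$\Delta(R,0)\cap\{s\le T\}$ up to a null set. Define $\chi$, $g$ and $w$ as in
Step~1 of Proposition~\ref{prop:regularity}, but with
$$
Y(t)=\int_0^t\Big(\norm{f(s,\cdot)}_{L^2(\R)}^2+\En(f(s,\cdot))\Big)\dd s .
$$
This process is finite, adapted, continuous and nondecreasing, so
\eqref{eq:local} still holds.

Fix $0<\varepsilon<1$. Let $\nu$ be the uniform probability measure on
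$[0,\varepsilon]$, and let $\norm{\cdot}_*$ be the norm of
$L^p(\Omega;L^2(\nu))$. Write $\bar g(s,y)$ for the function
$\theta\mapsto g(s,y+\theta)$, and define $\bar u$, $\bar w$ and $\bar I_0$
likewise, using jointly measurable versions. Let $K_t'$ be the trapezoid with
$R-1$ in place of $R$. For a kernel $k$ from~\eqref{eq:widths} with
$P,Q\in K_T'$ and width $\ell$, put
$$
k_\theta(s,y)=k(s,y-\theta),\qquad X_k(\theta)=\int k_\theta g\dd W .
$$
On $K_T'$ we then have $\bar g=\chi F(\bar w)$ and
$\bar w(P)=\bar I_0(P)+\frac12X_{\1_{\Delta(P)}}$.

At each fixed time, the product rule for differences and Tonelli's theorem
give
\begin{equation}\label{eq:average}
\int_\R\En(k_\theta g)\dd\theta
\le2\En(k)\norm{g}_{L^2(\R)}^2+2\norm{k}_{L^2(\R)}^2\En(g)
\le C\ell^{2H}\big(\norm{g}_{L^2(\R)}^2+\En(g)\big).
\end{equation}
Here $\En(k)\le C\ell^{2H}$ by the proof of Lemma~\ref{lem:scaling}, and
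$\norm{k}_{L^2(\R)}^2\le2\ell\le C\ell^{2H}$ because $\ell\le2T$. By the
choice of $\chi$, the time integral of the right side is at most
$Cn\ell^{2H}$. By the stochastic Fubini theorem, $X_k$ is thus an
$L^2(\nu)$-valued stochastic integral. A continuous Hilbert-space-valued
martingale $Z$ with $Z_0=0$ satisfies
$\E\norm{Z_T}^p\le C_p\E\langle Z\rangle_T^{p/2}$, see~\cite{MR}. Therefore
\begin{equation}\label{eq:BDG-Hilbert}
\norm{X_k}_*^2\le C_{p,H}
\norm{\int_0^T\!\int\En\big((k_\theta g)(s,\cdot)\big)\,
\nu(\mathrm d\theta)\dd s}_{p/2}.
\end{equation}

Define $N(t)$ by~\eqref{eq:N}, using $\bar g$, $\norm{\cdot}_*$, $K_t'$ and
$\gamma=H$. We use \eqref{eq:BDG-Hilbert} twice. First,
with~\eqref{eq:average} it gives
$\norm{X_k}_*^2\le Cn\varepsilon^{-1}\ell^{2H}$, and hence $N(T)<\infty$.
Second, by translation invariance of $\En$ and Minkowski's inequality, it
gives
$$
\norm{X_k}_*^2\le C_{p,H}\int_0^T\!\int_{\R^2}
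\norm{(k\bar g)(s,y+h)-(k\bar g)(s,y)}_*^2\,|h|^{2H-2}\dd y\dd h\dd s .
$$
This is~\eqref{eq:BDG} in the new norm. The proof of Lemma~\ref{lem:scaling}
and Step~2 of Proposition~\ref{prop:regularity} now apply unchanged, with
constants independent of $R$, $n$ and $\varepsilon$. Letting $n\to\infty$, we
obtain
$$
\norm{\bar u(P)}_*\le C,\qquad
\norm{\bar u(P)-\bar u(Q)}_*\le C\,d(P,Q)^H,\qquad P,Q\in K_T' .
$$
Let $\varepsilon\downarrow0$, using the continuity of $u$ and Fatou's lemma.
Since $R$ is arbitrary, \eqref{eq:regularity} follows.
\end{proof}

\end{document}
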